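# Convergence of the Gauss–Seidel projection method for micromagnetics, and its sharp damping threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gauss–Seidel projection method (GSPM), introduced in 2001, is a standard integrator for the Landau–Lifshitz–Gilbert equation. Its stability and convergence have remained unproved. We prove an $O(\tau+h^2)$ error bound for every damping $\alpha>0$, in up to three dimensions, with no relation between the time step $\tau$ and the mesh size $h$. We also determine how much damping the method needs. It is stable, with constants independent of $\alpha$, when $\alpha\ge C\sqrt\tau$. When $\alpha\le c\sqrt\tau$, it can amplify perturbations of a global energy minimizer by more than any power of $1/\tau$, even if $\tau/h^2$ is an arbitrarily small constant.

## 1. Introduction

### 1.1 The method

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a box with homogeneous Neumann or periodic boundary conditions. We consider
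$$\partial_tu=-u\times H-\alpha\,u\times(u\times H),\qquad H=\Delta u+F,\qquad |u|=1.\tag{1}$$
Here $F$ collects the anisotropy, stray and applied fields.

Take a uniform cell-centred grid with widths $h_1,\dots,h_d$ and at least two cells in each direction, and put $h=\max h_k$. Let $\Delta_h$ be the standard Laplacian and $\nabla_h$ the forward difference gradient. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the discrete $L^2$ product and norm. Set
$$R_s=(I-s\Delta_h)^{-1},\qquad J=R_\tau,\qquad J_\alpha=R_{\alpha\tau},\qquad \Pi(z)=z/|z|.$$

The discrete lower-order field is $f_n(m,m')=Am+Bm'+b^n$, where $m$ is the value at the start of the step and $m'$ is the current iterate. The linear operators $A,B$ may be nonlocal. They specify which terms are refreshed during a step, so both the original method [1] and its improved version [2] are covered.

One step $m\mapsto\Phi_n(m)$ of GSPM is
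$$\begin{aligned}
m_1^*&=m_1+g_2m_3-g_3m_2,\\
m_2^*&=m_2+g_3m_1^*-g_1^*m_3,\\
m_3^*&=m_3+g_1^*m_2^*-g_2^*m_1^*,\\
m^{**}&=J_\alpha\big(m^*+\alpha\tau f_n(m,m^*)\big),\qquad \Phi_n(m)=\Pi(m^{**}),
\end{aligned}\tag{2}$$
where
$$g=J(m+\tau f_n(m,m)),\qquad g_i^*=J\big(m^{(i)}+\tau f_n(m,m^{(i)})\big)_i,$$
with $m^{(1)}=(m_1^*,m_2,m_3)$ and $m^{(2)}=(m_1^*,m_2^*,m_3)$. The numerical solution is $m^{n+1}=\Phi_n(m^n)$.

### 1.2 Previous results

GSPM is due to Wang, García-Cervera and E [1]. Its accuracy, and its stability with respect to both the mesh size and the damping, have been supported by experiments [2, 3] and by truncation-error calculations [4]. Gong, Chen, Du and Li [5] state that "the theoretical analysis for the GSPM is still open". Miao and Xie [6] recently computed spectral radii of frozen iteration matrices and observed energy growth at weak damping. I know of no earlier stability or convergence theorem for (2).

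Error estimates are known for other projection schemes, including the following.

- An, Gao and Sun [7], Li, Li, Wang and Yang [8], and Huang, Li, Li, Wang and Yang [9] treat schemes that solve coupled variable-coefficient systems. The estimates in [7, 9] require relations between $\tau$ and $h$.
- Cai and Yang [10] remove such relations for the harmonic map flow, which has no precession term.
- Cai, Chen, Wang and Xie [11] treat a constant-coefficient scheme when $\alpha>3$.

In (2) the precession is not dominated by the damping, the sweep preserves neither length nor tangency, and $|m^{**}|\ge1$ can fail. These analyses therefore do not apply.

### 1.3 New results

Fix $T>0$ and $\Lambda\ge1$. Throughout,
$$\tau,h\le1,\qquad 0\le\alpha\le\Lambda,\qquad h\le\Lambda\min_k h_k,\qquad \|A\|,\|B\|\le\Lambda,\qquad t_n=n\tau\le T.$$
Unless stated otherwise, constants depend only on $\Omega,T,\Lambda$. They never depend on $\alpha,\tau,h$. Put
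$$\varepsilon=\tau+h^2,\qquad D=(\alpha\tau+h^2)^{-d/4}.$$
Call a grid field $U$ *regular* at step $n$ if $|U|=1$ and $\|\Delta_hU\|_\infty+\|f_n(U,U)\|_\infty\le\Lambda$.

**Theorem 1 (stability).** There are $C_0,c_0,C>0$ with the following property. Let $\alpha\ge C_0\sqrt\tau$. Let the $U^n$ be regular, with $\|U^{n+1}-U^n\|_\infty\le\Lambda\tau$. Suppose $|m^0|=1$ and
$$\|m^0-U^0\|\le\eta,\qquad \|U^{n+1}-\Phi_n(U^n)\|\le\tau\eta,\qquad \|m^0-U^0\|_\infty+\eta D\le c_0(\alpha+h^2).$$
Then all steps are well defined, and for $n\ge1$,
$$\|m^n-U^n\|\le C\eta,\qquad \|m^n-U^n\|_\infty\le C(\tau+\eta D).$$

**Theorem 2 (convergence).** Let $u$ solve (1).

**(a)** Suppose that the derivatives $\partial_t^j\partial_x^\beta u$ with $2j+|\beta|\le4$ are continuous and bounded by $\Lambda$ on $[0,T]\times\overline\Omega$. Suppose also that $|m^0|=1$ and
$$\|F(t)\|_{W^{1,\infty}}\le\Lambda,\qquad \|f_n(u(t_n),u(t_n))-F(t_n)\|\le\Lambda h^2,\qquad \|m^0-u(0)\|\le\Lambda h^2.$$
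There is $C_0$ such that, if $\alpha\ge C_0(\sqrt\tau+\varepsilon D)$, then
$$\max_n\|m^n-u(t_n)\|+\alpha\Big(\tau\sum_{n\ge1}\|\nabla_h(m^n-u(t_n))\|^2\Big)^{1/2}\le C(\tau+h^2).$$

**(b)** Suppose that the problem is periodic, $A,B$ are constant $3\times3$ matrices, $F=(A+B)u+b$, $b^n=b(t_n)$, and $m^0=u(0)$. Let $u,b$ be smooth on $[0,T+1]$. If $\alpha\ge C_0\sqrt\tau$ and $h\le h_0$, then
$$\max_n\|m^n-u(t_n)\|_\infty\le C(\tau+h^2).$$
Here the constants also depend on bounds for finitely many derivatives of $u$ and $b$.

Since $\varepsilon D\le C\alpha^{-d/4}\varepsilon^{1-d/4}$, the condition in (a) holds **for every fixed $\alpha>0$ and all sufficiently small $\tau$ and $h$, with no relation between them**.

The scale $\sqrt\tau$ is sharp. On the circle of length $2\pi$, take $A=B=0$ and
$$b=\tfrac1{\sqrt2}(\cos x,\sin x,0),\qquad u=\tfrac1{\sqrt2}(\cos x,\sin x,1).$$
The energy $\int(\frac12|m'|^2-b\cdot m)$ equals $\frac12\int|m'-u'|^2$ plus a constant. Thus $u$ is a global minimizer and a steady solution of (1). The grid field
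$$U=(r\cos x,r\sin x,\sqrt{1-r^2}),\qquad r=\frac{h^2}{4\sqrt2\,\sin^2(h/2)},$$
satisfies $U=u+O(h^2)$ and $\Delta_hU+b=0$. It is therefore a fixed point of GSPM. Let $\mathcal T$ be the derivative of the step at $U$, acting on fields tangent to $U$.

**Theorem 3 (instability).** For each $\nu>0$ there is $c_\nu>0$ such that the following holds for $\tau=\nu h^2$ and $0\le\alpha\le c_\nu\sqrt\tau$, with constants depending on $\nu$.

1. For every $k$, we have $\max_{t_n\le T}\|\mathcal T^n\|\ge\tau^{-k}$ for all sufficiently small $h$.
2. For all sufficiently small $h$, there is a unit field $m^0$ with $\|m^0-u\|\le Ch^2$ such that $\|m^n-u\|\ge ch^{7/4}$ for some $t_n\le T$.

In this same example, Theorems 1 and 2(a) give $\|\mathcal T^n\|\le C$ and an $O(h^2)$ error once $\alpha\ge C_0\sqrt\tau$.

**Scope.** Regularity of the solution is assumed, as are the regularity and second-order consistency of the stray field. The extra term $\varepsilon D$ in Theorem 2(a) is not claimed to be sharp. Theorem 3 proves loss of stability and of the convergence order; it does not assert an error of size one.

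### 1.4 The idea

The starting point is the key device of [9, Lemma 4.1]; see also [8, 10]. One writes the Dirichlet form as a sum over edges. Exact product rules and the nodal constraints then move a difference from the unknown onto the background field.

We apply this device to $I-J$, which is a graph Laplacian on the complete graph of grid points. We combine it with a quadratic form that the frozen Gauss–Seidel sweep conserves and that ignores the normal direction. The variable coefficients leave an error of relative size $\sqrt\tau$, which the damping must absorb.

## 2. Edge calculus for the resolvent

Even reflection turns Neumann grid functions into periodic ones and preserves the scheme. In Sections 2–4 we therefore work on a periodic grid.

The matrix $R_s$ is symmetric, has nonnegative entries with row sums one, and commutes with translations. On the $O(h^{-d})$ discrete Fourier modes $k$, the eigenvalues of $-\Delta_h$ are at least $c|k|^2$. Since $d\le3$,
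$$\sum_k(1+cs|k|^2)^{-2}\le C(s+h^2)^{-d/2}\qquad(0\le s\le\Lambda).$$
Cauchy–Schwarz gives
$$\|R_sv\|_\infty\le C(s+h^2)^{-d/4}\|v\|,\qquad \|sR_sv\|_\infty\le C\|v\|.\tag{3}$$

Put $\Theta=I-J$, $\Theta_\alpha=I-J_\alpha$ and $\omega_{xy}=h_1\cdots h_dJ_{xy}\ge0$. Then
$$(\Theta v,w)=\frac12\sum_{x,y}\omega_{xy}(v(x)-v(y))\cdot(w(x)-w(y)).\tag{4}$$
Define $|v|_\Theta^2=(\Theta v,v)$ and $N(v)=|v|_\Theta+\sqrt\tau\|v\|$. The spectral theorem gives
$$\begin{gathered}
\|\Theta v\|\le|v|_\Theta\le\|v\|,\qquad c\alpha\Theta\le\Theta_\alpha\le C\Theta,\qquad h^2|v|_\Theta^2\le C\tau\|v\|^2,\\
s\|\nabla_hR_sv\|^2\le C|v|_\Theta^2\qquad(s=\tau,\ \alpha\tau).
\end{gathered}\tag{5}$$
The product rule on each edge gives
$$N(vw)\le\|v\|_\infty N(w)+\|w\|_\infty N(v).\tag{6}$$

**Lemma 4.** Let $|U|=1$ and $\|\Delta_hU\|_\infty\le\Lambda$. Let $\phi$ be a fixed matrix polynomial in $U$. Then:

(a) $\sum_yJ_{xy}|U(x)-U(y)|^2\le2\Lambda\tau$, and $N(\phi v)\le CN(v)$.

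(b) $\|[R_s,\phi]v\|\le C\sqrt s\,N(v)$ for $s=\tau,\alpha\tau$.

(c) If $U\cdot v=0$, then $|(U\times\Theta v,v)|\le C\tau\|v\|^2$.

*Proof.* (a) Since $|U|=1$, the sum equals $2U\cdot\Theta U=-2\tau U\cdot J\Delta_hU$. The second claim follows from this, (4) and the product rule.

(b) In the same way, $-2U\cdot\Delta_hU$ is the sum of the squared difference quotients of $U$ at a point. Thus $\nabla_hU$ is bounded, and by Taylor's formula so are $\nabla_h\phi$ and $\Delta_h\phi$. Summing over neighbours $y$ at distance $h_{xy}$,
$$[\Delta_h,\phi]z(x)=(\Delta_h\phi)(x)z(x)+\sum_{y\sim x}h_{xy}^{-2}(\phi(y)-\phi(x))(z(y)-z(x)).\tag{7}$$
This has norm at most $C(\|z\|+\|\nabla_hz\|)$. Now use $[R_s,\phi]=sR_s[\Delta_h,\phi]R_s$ and (5).

(c) Write $a=U(x)-U(y)$. Symmetrizing in $x,y$ gives
$$(U\times\Theta v,v)=\frac12\sum_{x,y}\omega_{xy}\det(a,v(x),v(y)).$$
The nodal constraints give the edge identities
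$$U(x)\cdot a=\tfrac12|a|^2,\qquad U(x)\cdot v(x)=0,\qquad U(x)\cdot v(y)=a\cdot v(y).$$
Expanding along the $U(x)$ component bounds the determinant by $\frac32|a|^2|v(x)||v(y)|$. Apply (a). ∎

## 3. A Lyapunov form

Let $U$ be as in Lemma 4. Define the matrix fields
$$L=\begin{pmatrix}0&0&0\\U_3&0&0\\-U_2&U_1&0\end{pmatrix},\qquad K=L-L^\top,\qquad S=\tfrac12(L+L^\top),\qquad P=I-UU^\top.$$
Then $Kz=U\times z$ and $K^\top K=P$. The linear part of the sweep will be
$$G=(I-L\Theta)^{-1}(I-L^\top\Theta)=I+(I+L\Theta+L\Theta L\Theta)K\Theta.\tag{8}$$
The second equality uses $(L\Theta)^3=0$.

Let $S^\sharp$ be the adjugate of $S$, and set
$$Q(w)=Q_U(w)=\|w\|^2+(S\Theta w,w)+(S^\sharp\Theta w,\Theta w).$$
The eigenvalues of $S$ have sum $0$ and sum of squares $1/2$. Hence $S$ and $S^\sharp$ have operator norms at most $1/\sqrt3$ and $1/4$, and
$$\tfrac16\|w\|^2\le Q(w)\le2\|w\|^2.\tag{9}$$

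**Lemma 5 (the sweep).** If $U\cdot v=0$, then
$$|Q(KGv)-Q(Kv)|\le C\big(\sqrt\tau N(v)^2+\tau\|v\|^2\big).$$

*Proof.* First freeze $U$ and replace $\Theta$ by a real number $\theta$. Put
$$W=I-\theta L,\qquad G_\theta=W^{-1}W^\top,\qquad M=\tfrac12(W+W^\top)=I-\theta S.$$
Since $KU=0$, we have $G_\theta U=U$. Also $G_\theta^\top WG_\theta=W$, so $G_\theta^\top MG_\theta=M$. Consequently
$$Kz\cdot\operatorname{adj}(M)Kz=(U\cdot MU)(z\cdot Mz)-(U\cdot Mz)^2$$
is unchanged when $z$ is replaced by $G_\theta z$. As $\operatorname{tr}S=0$, we have $\operatorname{adj}M=I+\theta S+\theta^2S^\sharp$. We obtain the polynomial identity
$$(KG_\theta)^\top(I+\theta S+\theta^2S^\sharp)KG_\theta-K^\top(I+\theta S+\theta^2S^\sharp)K=0.\tag{10}$$

By (8), $Q(KGv)-Q(Kv)$ is a fixed finite sum of terms
$$(\phi_0\Theta\phi_1\cdots\Theta\phi_kv,v),\qquad k\ge1,$$
where the $\phi_j$ are matrix polynomials in $U$. The terms with $k=1$ sum to $2(K\Theta v,v)$, which Lemma 4(c) bounds.

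A term with $k\ge2$ equals
$$(\phi_1\Theta\cdots\phi_{k-1}\,\Theta\phi_kv,\ \Theta\phi_0^\top v).$$
Replace $\Theta\phi_kv$ by $\phi_k\Theta v$, and $\Theta\phi_0^\top v$ by $\phi_0^\top\Theta v$. These vectors have norm at most $CN(v)$, and each changes by at most $C\sqrt\tau N(v)$. The remaining commutators $[\Theta,\phi_j]$ have operator norm at most $C\sqrt\tau$. The term is therefore
$$(\phi_0\cdots\phi_k\Theta^{k-1}v,\Theta v)+O(\sqrt\tau N(v)^2).$$
For each $k$, the products $\phi_0\cdots\phi_k$ sum to the coefficient of $\theta^k$ in (10), which is zero. ∎

**Lemma 6 (the heat step).** For every $w$,
$$Q(J_\alpha w)\le Q(w)-c\alpha|w|_\Theta^2+C\tau\|w\|^2.$$

*Proof.* Let $\mathcal A$ be the symmetric operator representing $Q$. Each forward difference $\partial_k^h$ commutes with $\Theta$, and $S,S^\sharp$ have bounded difference quotients. So $[\partial_k^h,\mathcal A]$ is bounded.

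Put $z=J_\alpha w$ and $p=w-z=-\alpha\tau\Delta_hz$. Summation by parts and (9) give
$$2(\mathcal Az,p)\ge\alpha\tau\big(\tfrac13\|\nabla_hz\|^2-C\|z\|\|\nabla_hz\|\big)\ge\tfrac16(p,z)-C\tau\|w\|^2.$$
Hence
$$Q(w)-Q(z)=Q(p)+2(\mathcal Az,p)\ge\tfrac16(\Theta_\alpha w,w)-C\tau\|w\|^2.$$
Apply (5). ∎

## 4. Nonlinear stability

Put $q=m-g=\Theta m-\tau Jf_n(m,m)$ and $q_i^*=m_i^*-g_i^*$. The sweep becomes
$$\begin{aligned}
m_1^*&=m_1+m_2q_3-m_3q_2,\\
m_2^*&=m_2+m_3q_1^*-m_1^*q_3,\\
m_3^*&=m_3+m_1^*q_2^*-m_2^*q_1^*.
\end{aligned}\tag{11}$$

**Lemma 7.** There are $C_1,c_1,\delta_1>0$ such that the following holds. Let $U$ be regular at step $n$, let $|m|=1$, and put $e=m-U$. Suppose $\alpha\ge C_1\sqrt\tau$ and $\|e\|_\infty\le\delta_1(\alpha+h^2)$. Then the steps from $m$ and $U$ are defined, and
$$\|\Phi_n(U)-U\|_\infty\le C\tau,\qquad \|\Phi_n(m)-\Phi_n(U)\|_\infty\le CD\|e\|.\tag{12}$$
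Moreover, $w=U\times m$ and $w^+=\Phi_n(U)\times\Phi_n(m)$ satisfy
$$\|e\|\le C\|w\|,\qquad N(e)\le CN(w),\tag{13}$$
$$Q_U(w^+)+4c_1\alpha|w^+|_\Theta^2\le Q_U(w)+c_1\alpha|w|_\Theta^2+C\tau\|w\|^2.\tag{14}$$

*Proof.* Assume $e\ne0$, and put $\delta=\|e\|_\infty$, $X=\|e\|$, $Y=N(e)$. Taking $C_1$ large and $\delta_1$ small makes $\tau$ and $\delta$ as small as needed.

With $v=Pe=K^\top w$, the constraints give
$$e=v-\tfrac12|e|^2U.\tag{15}$$
The last term has norm at most $\delta X$, and $N$-norm at most $C\delta Y$ by (6) and Lemma 4(a). This proves (13).

*Step 1: the reference step.* Hats denote quantities computed from $U$. We have
$$\begin{aligned}
\hat q&=-\tau J(\Delta_hU+f_n(U,U)),\\
\hat q_i^*&=\hat q_i+\Theta(\hat U_i^*-U_i)-\tau J\big(B(\hat U^{(i)}-U)\big)_i,\\
\hat U^{**}-U&=J_\alpha(\hat U^*-U)+\alpha\tau J_\alpha\big(\Delta_hU+f_n(U,\hat U^*)\big).
\end{aligned}\tag{16}$$
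Follow (11) row by row, using (3) on the terms containing $B$. This shows that $\hat q$, $\hat q_i^*$, $\hat U^*-U$ and $\hat U^{**}-U$ are uniformly $O(\tau)$. The first bound in (12) follows.

*Step 2: negligible terms.* Define
$$\mathcal R=(\delta+\sqrt\tau)Y^2+\sqrt{\alpha\tau}\,XY+\tau X^2,\qquad 
\|\chi\|_\star=\max\Big\{\frac{\|\chi\|_\infty}\delta,\frac{\|\chi\|}X,\frac{N(\chi)}Y\Big\}.$$
We use four terms, applied componentwise where appropriate.

- $\phi$ is *admissible* if $\|\phi\|_\star\le C$.
- $r$ is *small* if $\|r\|\le C\tau X$ and $\|r\|_\infty\le C\delta$.
- $r$ is *negligible*, written $r\approx0$, if it is admissible and $|(r,\chi)|\le C\mathcal R\|\chi\|_\star$ for all $\chi$.
- $\mu$ is a *multiplier* if $\|\mu\|_\infty\le C$ and, for some admissible $\psi$,
$$|\mu(x)-\mu(y)|\le C\big(|U(x)-U(y)|+|\psi(x)-\psi(y)|\big).$$

These notions obey four rules.

**(R1)** Multipliers and the operators $J,J_\alpha,\Theta,\Theta_\alpha$ preserve admissibility and negligibility. Indeed, (4) and Lemma 4(a) give
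$$N(\mu\chi)\le C\big(N(\chi)+\|\chi\|_\infty N(\psi)\big).$$
So all these maps and their adjoints are bounded in $\|\cdot\|_\star$.

**(R2)** Small functions are negligible, because $\tau X\le Y$ and $\tau X^2\le\mathcal R$. An admissible function times a uniformly $O(\tau)$ function is small. By (3) and $X\le C\delta$, so is $sR_sz$ when $s\in\{\tau,\alpha\tau\}$ and $\|z\|\le CX$.

**(R3)** If $\phi,\psi$ are admissible, then $\phi\Theta\psi$, $\phi\Theta_\alpha\psi$ and $\Theta(\phi\psi)$ are negligible. They are admissible by (R1). By (5) and (6), their pairings with $\chi$ are at most
$$C\big(N(\psi)N(\phi\chi)+N(\phi\psi)N(\chi)\big)\le C\delta Y^2\|\chi\|_\star.$$

**(R4)** If $\psi$ is admissible, then $[J_\alpha,K]\psi\approx0$, by (R1) and Lemma 4(b).

*Step 3: the sweep.* Put $e^*=m^*-\hat U^*$. By (R2), $q-\hat q=\Theta e+\text{small}$. Likewise $q_i^*-\hat q_i^*=\Theta e_i^*+\text{small}$, once $e_1^*,\dots,e_i^*$ are known to be admissible. Subtracting the two versions of (11) row by row gives
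$$\begin{aligned}
e_1^*&=e_1+(U_2+e_2)\Theta e_3-(U_3+e_3)\Theta e_2+\text{small},\\
e_2^*&=e_2+(U_3+e_3)\Theta e_1^*-(U_1+e_1^*)\Theta e_3+\text{small},\\
e_3^*&=e_3+(U_1+e_1^*)\Theta e_2^*-(U_2+e_2^*)\Theta e_1^*+\text{small}.
\end{aligned}\tag{17}$$
Each row shows that its left side is admissible, as the next row requires.

By (R3), $(I-L\Theta)e^*\approx(I-L^\top\Theta)e$. Hence $e^*\approx Ge$ by (R1). Also,
$$KG(|e|^2U)=K(G-I)(|e|^2U)\approx0$$
by (8) and (R3). Thus (15) gives
$$Ke^*\approx KGv.\tag{18}$$

*Step 4: heat step and projection.* Put
$$y=m^{**}-\hat U^{**}=J_\alpha\big(e^*+\alpha\tau(Ae+Be^*)\big)=J_\alpha e^*+\text{small}.$$
This is admissible, so the projection is defined. Estimate (3) gives the second bound in (12). By Step 1,
$$w^+=\frac{\Phi_n(U)\times y}{|\hat U^{**}+y|}=\frac{Ky}{|U+y|}+\text{small}.$$

Since $|U+e|=1$, we have the exact identity
$$\frac1{|U+y|}-1=\mu\cdot(y-e),\qquad \mu=-\frac{2U+e+y}{|U+y|(1+|U+y|)}.$$
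Here $\mu$ is a multiplier, and
$$y-e=(e^*-e)-\Theta_\alpha e^*+\text{small}.$$
By (17) and (R1)–(R3), the product of $y-e$ with any admissible function is negligible. Using (R4) and (18), we conclude that
$$w^+\approx Ky\approx KJ_\alpha e^*\approx J_\alpha\tilde w,\qquad \tilde w:=KGv.$$

*Step 5: the energy inequality.* Testing $r=w^+-J_\alpha\tilde w$ against itself and against $\mathcal A(w^++J_\alpha\tilde w)$ gives
$$\|r\|^2\le C\mathcal R,\qquad Q(w^+)\le Q(J_\alpha\tilde w)+C\mathcal R.$$
In particular, $|w^+|_\Theta^2\le2|\tilde w|_\Theta^2+C\mathcal R$. Since $Kv=w$, Lemmas 5 and 6 yield
$$Q(w^+)+4c_1\alpha|w^+|_\Theta^2\le Q(w)+C\mathcal R$$
for a fixed $c_1>0$.

Finally, use (13), the bound $h^2|w|_\Theta^2\le C\tau\|w\|^2$, and Young's inequality on the middle term of $\mathcal R$. They give
$$C\mathcal R\le\big(C'\delta_1+C'/C_1+c_1/2\big)\alpha|w|_\Theta^2+C'\tau\|w\|^2.$$
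Choosing $\delta_1$ small and $C_1$ large proves (14). ∎

**Proof of Theorem 1.** Put $e^n=m^n-U^n$, $w^n=U^n\times m^n$ and
$$E_n=Q_{U^n}(w^n)+2c_1\alpha|w^n|_\Theta^2.$$
Suppose $\|e^k\|_\infty\le\delta_1(\alpha+h^2)$ for $k\le n$. This holds for $n=0$ if $c_0\le\delta_1$.

At step $k$, the field $w^{k+1}$ differs from the $w^+$ of Lemma 7 by at most $\tau\eta$ in norm. Also $|Q_{U^{k+1}}(z)-Q_{U^k}(z)|\le C\tau\|z\|^2$. Thus (9) and (14) give
$$E_{k+1}+c_1\alpha|w^k|_\Theta^2\le(1+C\tau)E_k+C\tau\eta^2.$$
Gronwall's inequality and (13) give
$$\max_{k\le n}\|e^k\|^2+\alpha\sum_{k\le n}N(e^k)^2\le C\eta^2.\tag{19}$$

By (12), $\|e^{n+1}\|_\infty\le C(\tau+\eta D)$. The constant does not depend on $C_0\ge C_1$ or on $c_0\le\delta_1$. Since $\tau\le\alpha/C_0$, this bound is at most $\delta_1(\alpha+h^2)$ when $C_0$ is large and $c_0$ is small. The induction closes. ∎

## 5. Proof of Theorem 2

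### Part (a)

Here $O(\cdot)$ denotes a uniform bound and $O_2(\cdot)$ a bound in $\|\cdot\|$.

*The comparison field.* We correct for the boundary stencil. With $P_u=I-uu^\top$, set
$$\zeta=-\frac1{24}P_u\sum_kh_k^2\partial_k^2u,\qquad U=\Pi(u+\zeta)=u+\zeta+O(h^4).$$
Then $U-u$ and its first derivatives in $t$ and $x$ are $O(h^2)$.

On a Neumann face $x_k=0$, we have
$$\partial_kP_u=0,\qquad \partial_k\partial_j^2u=0\ \ (j\ne k),\qquad u\cdot\partial_k^3u=-3\partial_ku\cdot\partial_k^2u=0.$$
So $\partial_k\zeta=-h_k^2\partial_k^3u/24$ there. Taylor expansion in $x_k$ gives
$$\frac{u(3h_k/2)-u(h_k/2)}{h_k^2}=\partial_k^2u(h_k/2)+\frac{h_k}{24}\partial_k^3u(0)+O(h^2).$$
The same quotient for $\zeta$ equals $-\frac{h_k}{24}\partial_k^3u(0)+O(h^2)$. The opposite face is symmetric. Hence $\Delta_hU=\Delta u+O(h^2)$ at every cell.

By the inverse inequality, $\|f_n(U,U)\|_\infty\le C+Ch^{2-d/2}$. So the fields $U^n=U(t_n)$ are regular and Lipschitz in time, after enlarging $\Lambda$.

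*The defect.* At time $t_n$, write
$$H=H_T+au,\qquad a=u\cdot H,\qquad p=-u\times H_T.$$
The function $a$ is Lipschitz. Equation (1) gives
$$\partial_tu=p+\alpha H_T,\qquad H_T=\frac{\alpha\partial_tu+u\times\partial_tu}{1+\alpha^2}.$$
Thus $H_T$ and $p$ are $C^2$ in space and satisfy the boundary condition. It follows that $\Delta_hH_T$ and $\Delta_hp$ are bounded.

For $s\in\{\tau,\alpha\tau\}$, the function $R_sa$ and its difference quotients are bounded. So (7) gives
$$(I-s\Delta_h)\big((R_sa)V\big)=aV+O(\tau),\qquad V\in\{U^n,U^{n+1}\}.\tag{20}$$

Put $Z=H_T+(Ja)U^n$. Then $(I-\tau\Delta_h)Z=H+O(\varepsilon)$, and (16) gives $\hat q=-\tau Z+O_2(\tau\varepsilon)$. We also have $-U^n\times Z=p+O(h^2)$ and $\Theta p=O(\tau)$. Following (11) and (16) row by row yields
$$\hat U_i^*=U_i^n+\tau p_i+O_2(\tau\varepsilon),\qquad \hat q_i^*=-\tau Z_i+O_2(\tau\varepsilon).$$
Therefore
$$(I-\alpha\tau\Delta_h)\hat U^{**}=U^n+\tau p+\alpha\tau F+O_2(\tau\varepsilon).$$

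Put $\rho=1+\alpha\tau J_\alpha a$. By (20),
$$(I-\alpha\tau\Delta_h)(\rho U^{n+1})=U^n+\tau p+\alpha\tau(H_T-\Delta u+au)+O(\tau\varepsilon).$$
The last bracket equals $F$. Hence
$$\hat U^{**}=\rho U^{n+1}+J_\alpha O_2(\tau\varepsilon).\tag{21}$$
Both $\hat U^{**}$ and $\rho U^{n+1}$ are uniformly within $O(\tau)$ of $U^n$. Applying $\Pi$ gives $\|\Phi_n(U^n)-U^{n+1}\|\le C\tau\varepsilon$.

*Conclusion.* We have $\|m^0-U^0\|_\infty\le Ch^{2-d/2}\le C\varepsilon D$. For $C_0$ large, Theorem 1 applies with $\eta=C\varepsilon$ and proves the $L^2$ bound.

For the gradient, (21) and Step 4 of Lemma 7 give
$$m^{**}=\rho U^{n+1}+z,\qquad z=J_\alpha(e^*+O_2(\tau\varepsilon)).$$
Here $\|z\|\le C\varepsilon$ and $\|z\|_\infty\le C\varepsilon D\le1/4$. By (5),
$$\alpha\tau\|\nabla_hz\|^2\le C\big(N(e^n)^2+\tau^2\varepsilon^2\big).$$
Since $e^{n+1}=\Pi(\rho U^{n+1}+z)-\Pi(\rho U^{n+1})$ and $\nabla_h(\rho U^{n+1})$ is bounded,
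$$\|\nabla_he^{n+1}\|\le C(\|\nabla_hz\|+\|z\|).$$
Square, multiply by $\alpha^2\tau$, sum over $n$, and use (19). ∎

### Part (b)

We use Strang's idea [12] of comparing with a more accurate approximate solution.

The step also acts on functions on the continuous torus, and it commutes with restriction to the grid. There $R_s$ is an average of translates, so it contracts every $C^l$ norm. In this proof, $O(a)$ means a bound $C_la$ in $C^l(t,x)$ for every $l$. Only finitely many $l$ will be needed.

By (11), the step from $V$ has $m^{**}=V+\tau W(V)$. The field $W$ is built from $V$ and $b$ by finitely many sums, products and applications of $\Delta_h,J,J_\alpha$, with coefficients polynomial in $\tau,\alpha$. For unit $V$,
$$\Phi(V)=V+\tau\mathcal G(V),\qquad \mathcal G(V):=\int_0^1\Pi'(V+s\tau W)W\,ds.$$
Setting $\tau=0$, $J=J_\alpha=I$ and $\Delta_h=\Delta$ gives
$$\mathcal G_0(V)=\Pi'(V)(\alpha H-V\times H),\qquad H=\Delta V+(A+B)V+b.$$
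For unit $V$, this is the right side of (1).

The operators $\Delta_h-\Delta$ and $R_s-I=s\Delta_hR_s$ have norm at most $C\varepsilon$ from $C^{l+4}$ to $C^l$. So the chain rule gives, for fields $V=O(1)$ near the sphere and $z=O(a)$,
$$(\mathcal G-\mathcal G_0)(V)=O(\varepsilon),\qquad (\mathcal G-\mathcal G_0)'(V)z=O(\varepsilon a).\tag{22}$$

*The linearized equation.* If $\psi=O(a)$ is tangent to $u$, then
$$\partial_tz-\mathcal G_0'(u)z=\psi,\qquad z(0)=0\tag{23}$$
has a tangent solution $z=O(a)$, uniformly in $\alpha\in(0,\Lambda]$.

To see this, differentiate $V\cdot\mathcal G_0(V)=0$. This shows that the left side of (23) is tangent whenever $z$ is. With $\mathsf D=P_u\partial$, equation (23) is the linear parabolic system
$$\mathsf D_tz=(\alpha-u\times)\sum_k\mathsf D_k^2z+Ez+\psi$$
in the bundle $u^\perp$, where $E$ is a smooth matrix field. The connection $\mathsf D$ is metric and commutes with the skew map $u\times$. Its commutators have order zero. Apply $\mathsf D^\beta$ and test with $\mathsf D^\beta z$. The principal term is nonpositive, and all other terms in $z$ have order at most $|\beta|$. Gronwall's inequality bounds every spatial Sobolev norm uniformly in $\alpha$. The equation then bounds the time derivatives.

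*Defect correction.* For a unit field $V_k$, define
$$d_k(t)=\frac{V_k(t+\tau)-V_k(t)}\tau-\mathcal G(V_k(t)).$$
Start with $V_1=u$, for which $d_1=O(\varepsilon)$. Suppose $V_k=u+O(\varepsilon)$ and $d_k=O(\varepsilon^k)$. Both $V_k(t+\tau)$ and $\Phi(V_k(t))$ are unit fields, so $d_k$ is orthogonal to their sum. Hence $u\cdot d_k=O(\varepsilon^{k+1})$.

Solve (23) with $\psi=-P_ud_k$, and put
$$V_{k+1}=\Pi(V_k+z)=V_k+z+O(\varepsilon^{k+1}).$$
By (22),
$$d_{k+1}=d_k+\partial_tz-\mathcal G_0'(u)z+O(\varepsilon^{k+1})=O(\varepsilon^{k+1}).$$
Each correction shortens the available time interval by only $\tau$.

Apply Theorem 1 to $U^n=V_3(t_n)$, with $U^0=m^0$ and $\eta=C\varepsilon^3$. Since $\alpha\ge\sqrt\tau$, we have $\alpha\tau+h^2\ge c\varepsilon^{3/2}$. Thus, for small $\varepsilon$,
$$\eta D\le C\varepsilon^{15/8}\le c_0\varepsilon\le c_0(\alpha+h^2).$$
Theorem 1 gives $\|m^n-U^n\|_\infty\le C\varepsilon$, and $V_3-u=O(\varepsilon)$. ∎

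## 6. Proof of Theorem 3

We construct growing approximate eigenvectors by a WKB expansion. The mechanism is analogous to Mizohata's obstruction to well-posedness for Schrödinger-type equations [13].

In the example, $\hat q=\hat q_i^*=0$ and (17) holds without remainders. Hence
$$\mathcal T=PJ_\alpha G.$$
Write $\alpha=\kappa h$.

**Lemma 8.** There are $\kappa_0,c>0$ such that the following holds. For each $k$, all sufficiently small $h$, and $0\le\kappa\le\kappa_0$, there are $\lambda\in\mathbb C$ and a nonzero complex tangent field $e$ with
$$|\lambda|\ge1+ch,\qquad \|(\mathcal T-\lambda)e\|\le C_kh^k\|e\|.$$

*Proof.* We construct smooth functions on the circle and then restrict them to the grid. We treat $r\in[1/\sqrt2,3/4]$ and $\kappa$ as parameters, and all estimates are uniform in them. In this proof, $v^*$ denotes the conjugate transpose.

*Step 1: reduction.* Put $\lambda=(\gamma+i/2)/(\gamma-i/2)$. For a field $z$, put $t=U\cdot z$ and
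$$\mathcal Pz=z-(S-i\gamma K)\Theta z-(i\gamma+\tfrac12)\big\{K\Theta(tU)-\alpha\tau(I-L\Theta)\Delta_h(\lambda z-tU)\big\}.$$
We have $(\lambda-1)(i\gamma+\frac12)=-1$ and $(\lambda-1)(S-i\gamma K)=\lambda L-L^\top$. Expanding gives
$$(\lambda-1)\mathcal Pz=(I-L\Theta)J_\alpha^{-1}(\lambda z-tU)-(I-L^\top\Theta)Pz.$$
Therefore
$$(\lambda-\mathcal T)Pz=(\lambda-1)PJ_\alpha(I-L\Theta)^{-1}\mathcal Pz.\tag{24}$$
Also $|\lambda|^2=1+2\operatorname{Im}\gamma/|\gamma-i/2|^2$. It suffices to find $z$, and $\gamma$ in a fixed compact set avoiding $i/2$, such that
$$\mathcal Pz=O(h^k),\qquad |Pz|\ge c,\qquad \operatorname{Im}\gamma\ge ch.$$

*Step 2: the phase.* Let $\gamma_0\in[\Gamma,2\Gamma]$, where $\Gamma$ is large and will be fixed below. The Hermitian matrix $-iK$ has eigenvalues $1,0,-1$. Its top spectral projector is $(P-iK)/2$.

So the Hermitian matrix $M_0=S-i\gamma_0K$ has a simple top eigenvalue $1/\theta(x)=\gamma_0+O(1)$. Let $v(x)$ be the normalized projection of $U'-iKU'$ onto that eigenspace. It is smooth and periodic, and
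$$vv^*=\tfrac12(P-iK)+O(\gamma_0^{-1}).\tag{25}$$

The symbols of $-\tau\Delta_h$ and $\Theta$ on $e^{i\xi x/h}$ are
$$\sigma(\xi)=2\nu(1-\cos\xi),\qquad \vartheta(\xi)=\frac{\sigma(\xi)}{1+\sigma(\xi)}.$$
For large $\Gamma$, define $\xi(x)\in(-\pi,0)$ by $\vartheta(\xi(x))=\theta(x)$. Put
$$g(x)=\vartheta'(\xi(x))<0,\qquad \varphi(x)=\int_0^x\xi.$$
The number $\varphi(2\pi)$ is continuous in $\gamma_0$. Its values at $\Gamma$ and $2\Gamma$ differ by an amount bounded away from zero. For small $h$, we can therefore choose $\gamma_0$ so that $\varphi(2\pi)/h\in2\pi\mathbb Z$. Then $e^{i\varphi/h}$ is periodic.

*Step 3: expansion.* For smooth periodic $a$, Taylor's formula gives
$$e^{-i\varphi/h}(-\tau\Delta_h)(e^{i\varphi/h}a)=\sigma(\xi)a-ih\big(\sigma'(\xi)a'+\tfrac12\sigma''(\xi)\xi'a\big)+\cdots.$$
Invert $I-\tau\Delta_h$ term by term. Since $J$ contracts the maximum norm, the resulting expansion holds to every order with uniform remainders:
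$$e^{-i\varphi/h}\Theta(e^{i\varphi/h}a)=\theta a-ih\big(ga'+\tfrac12g'a\big)+\cdots.$$

Take $\gamma=\gamma_0+h\gamma_1+\cdots$ and $z=e^{i\varphi/h}(z_0+hz_1+\cdots)$. The conjugated operator $\mathcal P$ has an expansion $\sum h^j\mathcal P_j$ in differential operators. Using $KU=0$, we find
$$\mathcal P_0=I-\theta M_0,$$
$$\mathcal P_1z=iM_0\big(gz'+\tfrac12g'z\big)+i\gamma_1\theta Kz+i(i\gamma_0+\tfrac12)g\,(U\cdot z)KU'+\kappa Ez.$$
Here $E$ is a smooth matrix field independent of $\gamma_1$ and $\kappa$. For $j\ge1$, the coefficient $\gamma_j$ first occurs in $\mathcal P_j$, and there only through $i\gamma_j\theta K$.

Take $z_0=a_0v$, so that $\mathcal P_0z_0=0$. An equation $\mathcal P_0z=f$ has a smooth solution exactly when $v^*f=0$. Since $v^*M_0=v^*/\theta$,
$$v^*\mathcal P_1(av)=\frac{ig}\theta(a'+\beta a),$$
where
$$\beta=\frac{g'}{2g}+v^*v'+i\gamma_1p+\theta(i\gamma_0+\tfrac12)(U\cdot v)\,v^*KU'+\kappa\beta_1,\qquad p=\frac{\theta^2\,v^*(-iK)v}{g}.$$
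The function $\beta_1=-i\theta\,v^*Ev/g$ is bounded for fixed $\Gamma$. By (25), $p<0$.

Choose $\gamma_1$ so that $\int_0^{2\pi}\beta=0$, and put $a_0=\exp(-\int_0^x\beta)$. This function is periodic and never vanishes. The equation of order $h$ can now be solved for $z_1$.

At order $h^j$, $j\ge2$, we may add $a\,a_0v$ to $z_{j-1}$. The solvability condition is then
$$a'+i\gamma_jp=\text{a known smooth periodic function}.$$
Choose $\gamma_j$ to match the mean values, solve for periodic $a$, and then solve for $z_j$. Truncating the series gives $\mathcal Pz=O(h^k)$. By (25), $|Pz|\ge c$.

*Step 4: the sign of $\operatorname{Im}\gamma_1$.* We have $\int g'/g=0$ and $\operatorname{Re}v^*v'=0$. Multiplying $M_0v=v/\theta$ by $U^\top$ gives $U\cdot v=\theta(SU)^\top v$. So the real part of $\int\beta=0$ reads
$$\operatorname{Im}\gamma_1\int p=\operatorname{Re}\int\theta^2(i\gamma_0+\tfrac12)(SU)^\top vv^*KU'\,dx+O_\Gamma(\kappa).$$
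Now $(P-iK)K=K+iP$ and $SU=(0,U_1U_3,0)$. By (25),
$$\operatorname{Im}\gamma_1\int p=-\frac1{2\gamma_0}\int_0^{2\pi}U_1U_3U_2'\,dx+O(\gamma_0^{-2})+O_\Gamma(\kappa).$$
The integral on the right equals $\pi r^2\sqrt{1-r^2}>0$. Fix $\Gamma$ large, and then $\kappa_0$ small. Since $p<0$, we obtain $\operatorname{Im}\gamma_1\ge c>0$. Equation (24) proves the lemma with $e=Pz$. ∎

**Proof of Theorem 3.** Take $c_\nu=\kappa_0/\sqrt\nu$. A square matrix and its adjoint have the same least singular value. So Lemma 8 gives a complex tangent field $\ell$ with $\|\ell\|=1$ and
$$|((\mathcal T-\lambda)v,\ell)|\le C_kh^k\|v\|\qquad\text{for all tangent }v.$$

Let $n_*=\lfloor T/\tau\rfloor$, so that $|\lambda|^{-n_*}\le e^{-c/h}$. Suppose tangent fields satisfy $v^{n+1}=\mathcal Tv^n+s^n$, with $\|v^n\|\le E$ and $\|s^n\|\le E'$ up to step $n_*$. Pair the recurrence with $\ell$ and sum the geometric series in $\lambda^{-1}$. This gives
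$$|(v^0,\ell)|\le\big(e^{-c/h}+C_kh^{k-1}\big)E+CE'/h.\tag{26}$$

For assertion 1, take $v^n=\mathcal T^n\ell$ and $E'=0$. Then $\max_n\|\mathcal T^n\|\ge c_kh^{1-k}$, and $k$ is arbitrary.

For assertion 2, take $k=2$. Let $v^0$ be whichever of $h^2\operatorname{Re}\ell$ and $h^2\operatorname{Im}\ell$ has the larger norm. Then $|(v^0,\ell)|\ge h^2/2$ and $\|v^0\|_\infty\le Ch^{3/2}$. Put
$$m^0=v^0+\sqrt{1-|v^0|^2}\,U.$$
This is a unit field with $\|m^0-u\|\le Ch^2$.

Suppose that $e^n=m^n-U$ satisfies $\|e^n\|\le E:=c_2h^{7/4}$ for as long as it is defined, up to step $n_*$. Then $\|e^n\|_\infty\le Ch^{-1/2}E$ is small, so all these steps are defined.

The step is composed of smooth pointwise maps and linear maps bounded in both $\|\cdot\|$ and $\|\cdot\|_\infty$. By Taylor's formula and (15), the fields $v^n=Pe^n$ therefore satisfy the recurrence above with
$$\|s^n\|\le C\|e^n\|_\infty\|e^n\|\le Ch^{-1/2}E^2.$$
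Now (26) gives $h^2/2\le o(h^2)+Cc_2^2h^2$. This is false for small $c_2$ and $h$. So $\|m^n-U\|>c_2h^{7/4}$ at some step $n\le n_*$. Since $U-u=O(h^2)$, assertion 2 follows. ∎

## References

1. X.-P. Wang, C. J. García-Cervera, W. E, *A Gauss–Seidel projection method for micromagnetics simulations*, J. Comput. Phys. 171 (2001), 357–372.
2. C. J. García-Cervera, W. E, *Improved Gauss–Seidel projection method for micromagnetics simulations*, IEEE Trans. Magn. 39 (2003), 1766–1770.
3. P. Li, C. Xie, R. Du, J. Chen, X.-P. Wang, *Two improved Gauss–Seidel projection methods for Landau–Lifshitz–Gilbert equation*, arXiv:1907.11853.
4. P. Li, X.-P. Wang, *Enhanced second-order Gauss–Seidel projection methods for the Landau–Lifshitz equation*, arXiv:2412.10025.
5. Y. Gong, J. Chen, R. Du, P. Li, *Finite volume element method for Landau–Lifshitz equation*, arXiv:2502.04871.
6. Y. Miao, C. Xie, *Improved energy stable symmetric Gauss–Seidel projection method for micromagnetics simulations*, arXiv:2606.28113.
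7. R. An, H. Gao, W. Sun, *Optimal error analysis of Euler and Crank–Nicolson projection finite difference schemes for Landau–Lifshitz equation*, SIAM J. Numer. Anal. 59 (2021).
8. B. Li, X. Li, C. Wang, J. Yang, *Stability and error analysis of fully discrete original energy-dissipative and length-preserving scheme for the Landau–Lifshitz–Gilbert equation*, arXiv:2602.07571.
9. Q. Huang, B. Li, X. Li, C. Wang, J. Yang, *A linear mass-lumped finite element method for the Landau–Lifshitz–Gilbert equation: unconditional energy dissipation and length preservation*, arXiv:2608.26687.
10. Y. Cai, X. Yang, *Unconditional optimal error estimates and energy stability for a linearly implicit mass-lumped projection finite element method for the harmonic map flow*, arXiv:2607.02179.
11. Y. Cai, J. Chen, C. Wang, C. Xie, *Convergence analysis of a second-order accurate, linear numerical scheme for the Landau–Lifshitz equation with large damping parameters*, arXiv:2111.07537.
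12. G. Strang, *Accurate partial difference methods II. Non-linear problems*, Numer. Math. 6 (1964), 37–46.
13. S. Mizohata, *On the Cauchy Problem*, Academic Press, 1985.
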